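\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Ot}{\widetilde O}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Deterministic Parallel Dynamic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give the first deterministic parallel dynamic algorithm for constant-approximate maximum matching with polylogarithmic work per update and polylogarithmic depth. This answers a question of Ghaffari and Trygub [SPAA'24]. The algorithm maintains a $(2+\eps)$-approximate matching in a general graph. It processes any batch of $k$ edge insertions and deletions with $k\poly(\log n)$ work and $\poly(\log n)$ depth, in the worst case. It extends to weighted matching, to vertex cover, and to hypergraphs of rank $r$, where the ratio is $r+\eps$. For matchings with $r\geq3$, no such deterministic algorithm appears to have been known even sequentially.

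We also show that exact maximality is harder against an adaptive adversary, already at a fixed rank. Under the combinatorial $4$-clique hypothesis, a combinatorial algorithm that maintains a maximal matching in rank-$4$ hypergraphs with constant amortized recourse needs polynomial update time. Against an oblivious adversary, constant time and constant recourse suffice.
\end{abstract}

\section{Introduction and related work}
Dynamic algorithms often serve as subroutines of larger algorithms. If the larger algorithm is parallel, it makes two demands on the subroutine. It issues many updates at once and cannot wait for them to be handled in turn. It also chooses those updates after seeing earlier answers, so the subroutine cannot assume that they are independent of its random choices. This paper meets both demands for matching.

\paragraph{Parallel computation.} The \emph{work} of an algorithm is the number of operations it performs, and its \emph{depth} is the length of its longest chain of dependent operations~\cite{Jaja}. We do not optimize logarithmic factors, so the choice of PRAM variant does not matter.

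\paragraph{Dynamic parallel algorithms.} A dynamic parallel, or batch-dynamic, algorithm receives its updates in batches of arbitrary size. The goal is polylogarithmic work per update and polylogarithmic depth per batch. An \emph{oblivious} adversary fixes all batches in advance, while an \emph{adaptive} one sees the output before choosing the next batch. A deterministic algorithm works against both.

\paragraph{Matching, and sequential dynamic algorithms.} Against an oblivious adversary, a maximal matching can be maintained in $O(1)$ amortized time in graphs~\cite{BGS,Sol} and in $O(r^2)$ amortized time in hypergraphs of rank $r$~\cite{AS}. The best published deterministic bound for graphs is $n^{1/2+o(1)}$~\cite{BBKS,CKS}. If a $(2+\eps)$-approximation is enough, polylogarithmic time is possible deterministically~\cite{BHN16,BK}, even in the worst case~\cite{Kiss}. For hypergraphs, the deterministic primal-dual algorithms such as~\cite{BHN19} maintain only a fractional matching. Their solution can be a factor $r$ below the optimum, and rounding it can lose a second factor close to $r$.

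\paragraph{Parallel dynamic matching.} Ghaffari and Trygub~\cite{GT} gave a parallel dynamic algorithm for maximal matching in graphs and hypergraphs. It is randomized, its work bound is amortized, and it needs an oblivious adversary. They posed two questions. One asks for constant work per update, and was answered by Blelloch and Brady~\cite{BB}, again against an oblivious adversary. The other asks for a deterministic algorithm, with polylogarithmic depth and amortized work, that achieves some constant approximation. To our knowledge it has remained open. Further parallel algorithms are known for graphs of low arboricity; see~\cite{DDGW} and the references there.

\paragraph{Our results---deterministic dynamic parallel matching.} We answer the open question. Our ratio is within $\eps$ of the one guaranteed by maximality, in every rank, and our bounds hold for each batch.

\begin{theorem}[Imprecise statement; see Theorem~\ref{thm:main} and Section~\ref{sec:ext}]\label{thm:intro}
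There is a deterministic parallel dynamic algorithm that maintains an $(r+\eps)$-approximate maximum matching, and an $(r+\eps)$-approximate minimum vertex cover, in a hypergraph of rank $r$. Every batch of $k$ updates takes $k\poly(r,1/\eps,\log N)$ work and $\poly(r,1/\eps,\log N)$ depth. Here $N$ bounds the number of vertices plus the number of updates.
\end{theorem}

For constant $r$ and $\eps$ we can also handle arbitrary edge weights. In graphs we can maintain a matching $M$ that becomes maximal once $\eps|M|$ vertices are ignored.

Our second result concerns the gap between this relaxation and exact maximality. The \emph{recourse} of an algorithm is the number of changes it makes to the matching per update. The combinatorial $4$-clique hypothesis states that no combinatorial algorithm detects a $4$-clique in a $\nu$-vertex graph in time $O(\nu^{4-\delta})$ for a constant $\delta>0$; see~\cite{AFS}. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication.

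\begin{theorem}[Imprecise statement; see Theorem~\ref{thm:lower}]\label{thm:introlower}
Assume the combinatorial $4$-clique hypothesis. A combinatorial algorithm that maintains a maximal matching in rank-$4$ hypergraphs against an adaptive adversary, with constant amortized recourse $\rho$, needs amortized update time $n^{\Omega(1/\rho^2)}$. In particular, it cannot have constant update time.
\end{theorem}

Under this hypothesis, the constant bounds of~\cite{AS,BB} for fixed rank therefore have no combinatorial deterministic counterpart. Separations between the two adversaries were previously shown for maximal independent set and maximal clique~\cite{BBFKS}. We do not settle whether an exactly maximal matching in a \emph{graph} can be maintained deterministically in polylogarithmic time.

\paragraph{Sources of the techniques.} Our stacks are a fractional form of the local-ratio stack of Paz and Schwartzman~\cite{PS}. Edge orderings were used to round hypergraph matchings by Chan and Lau~\cite{CL}. Repeated degree splitting is standard in dynamic rounding~\cite{BK,BKSW}, and we carry it out with the set balancing algorithm of Ghaffari and Grunau~\cite{GG}. Lazy rebuilding of matchings goes back to Gupta and Peng~\cite{GP}, and rebuilding in the background on geometric time scales is used in~\cite{NSW,Kiss}. The new point is that a layered stack can be halved repeatedly while keeping both its dual certificate and its rounding guarantee. Our lower bound splits clique detection into small blocks, in the manner of~\cite{VW}.

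\section{Preliminaries}
\paragraph{Hypergraphs, matchings and covers.} Every edge of the hypergraph $H$ has at most $r\geq2$ endpoints and a weight $w(e)\in[1,W]$. The unweighted case is $W=1$. A matching is a set of disjoint edges, and $\OPT(H)$ is the largest weight of a matching. A vertex cover is a set of vertices that meets every edge. We fix $\eps\in(0,1]$.

\paragraph{Update model.} The hypergraph starts with no edges. We number the updates $1,2,\dots$ across all batches and store them in an array. We write $H_t$ for the hypergraph after $t$ updates, with $H_t$ empty for $t\leq0$. An edge is named by the update that inserted it, and it is \emph{live} until it is deleted. As in~\cite{GT}, $N\geq2$ is a known bound on the number of vertices plus the total number of updates. We write $\Ot(x)$ for $x\cdot(rW\eps^{-1}\log N)^{O(1)}$.

\paragraph{Output.} After each batch the algorithm returns a pointer to a stored list of disjoint edges, indexed by endpoint. Its matching consists of the live edges of this list, so the matched edge at a vertex is found in $O(\log N)$ time. We treat separately the cost of reporting all changes to the matching.

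\paragraph{Parallel primitives.} We use sorting and prefix sums freely. In particular, a computation on a set of edges touches only the endpoints of those edges. A maximal matching among $m$ edges of maximum degree $\Ot(1)$ can be found deterministically with $\Ot(m)$ work and $\Ot(1)$ depth, by running the maximal independent set algorithm of~\cite{GS} on their intersection graph. Our main tool is the following.

\begin{theorem}[Ghaffari and Grunau~{\cite[Theorem 1.1]{GG}}]\label{thm:gg}
Given $m\geq2$ subsets of a ground set, each of size at most $s$, a deterministic parallel algorithm splits the ground set into two parts so that the two parts of each subset differ in size by $O(\sqrt{s\log m})$. Its depth is polylogarithmic, and its work is near-linear in $m$ plus the size of the ground set plus the total size of the subsets.
\end{theorem}

We apply this theorem to at most $N^2$ subsets. Let $L=\lceil\log_2N\rceil$, and fix $\Lambda=\Theta(\log N)$ with $\Lambda\geq L$ such that the difference is then at most $\sqrt{\Lambda s}$.

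\begin{lemma}\label{lem:sample}
Let $A$ be a multiset of edges of maximum degree at most $D$, where $600\Lambda\leq b<D\leq2|A|$. With $\Ot(|A|)$ work and $\Ot(1)$ depth, we can find $A'\subseteq A$ of maximum degree at most $b$, such that every vertex of degree more than $D/2$ in $A$ has degree more than $b/16$ in $A'$.
\end{lemma}
\begin{proof}
Put $d_i=D/2^i$ and choose $j$ with $b/4<d_j\leq b/2$. For $i\leq j$ we have $d_i\geq144\Lambda$, and so $3\sqrt{\Lambda d_i}\leq d_i/4$. Let $A_0=A$. To get $A_{i+1}$, apply Theorem~\ref{thm:gg} to $A_i$, with one subset for the edges at each vertex, and keep either part. We claim that
\[
\bigl|\deg_{A_i}(v)-2^{-i}\deg_A(v)\bigr|\leq3\sqrt{\Lambda d_i}\qquad(0\leq i\leq j).
\]
If this holds for $i$, then $A_i$ has maximum degree at most $5d_i/4$. The error for $i+1$ is then at most $\frac12(3+\sqrt{5/4})\sqrt{\Lambda d_i}\leq3\sqrt{\Lambda d_{i+1}}$, which proves the claim. In $A'=A_j$ all degrees are at most $5d_j/4\leq b$. A vertex that had degree more than $D/2$ now has degree at least $d_j/2-d_j/4>b/16$.
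\end{proof}

\section{Algorithm}
\subsection{Intuitive discussion and overview}
One update changes the optimum by at most $W$. A matching of weight $\mu$ thus stays good for about $\eps\mu/W$ updates, and we can afford to replace it that often if the replacement costs $\Ot(\mu)$ work. The hypergraph may have far more than $\mu$ edges, so we need a small summary of it. An adaptive adversary can destroy a small summary quickly, so we need a larger summary from which to rebuild the small one, and so on. Level $i$ of our hierarchy has size $\Ot(2^i)$ and is rebuilt from level $i+1$ once every $2^i$ updates. Each rebuild is a static parallel computation.

The difficulty is that information passes through $\log N$ summaries. A summary that loses a constant factor in the approximation is therefore useless. Ours is a set of edges that each carry the same fractional value $1/Z$. Edges are added greedily, and an edge is left out only if the loads on its endpoints already add up to its weight. These loads form a dual solution, and they are all we remember about the edges left out. To shrink the summary, we keep half of its edges and double their values. Set balancing keeps every load almost unchanged, and the errors form a geometric series.

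This alone gives a fractional matching, which could lose another factor of about $r$ when rounded. To avoid that loss, we remember the order in which edges were added. When an edge is added, the total value of the earlier edges that meet it is at most about its weight. Choosing edges greedily in reverse order then recovers almost the whole fractional value. We add edges in only $\Ot(1)$ layers, so we can preserve this property under halving by balancing every prefix of layers at every vertex. The same bound on the number of layers makes the reverse greedy procedure parallel.

\subsection{General structure: stacks and their procedures}
We use the parameters
\[
\eta=\frac{\eps}{10r},\qquad Z_0=\text{the least power of two}\geq\frac{600r^2\Lambda W}{\eta^2},\qquad C=\Bigl\lceil\frac{4WZ_0}{\eta}\Bigr\rceil,\qquad S_i=C2^i .
\]
Thus $\eta\leq1/20$, and $Z_0$ and $C$ are $\Ot(1)$.

\begin{definition}[Stack]
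A \emph{stack} $K$ is a sequence of edge sets $K_1,\dots,K_h$, its \emph{layers}, together with a power of two $Z\geq Z_0$, its \emph{scale}. We write $|K|$ for its total number of edges and $\val(K)=|K|/Z$ for its \emph{value}. Let $y_{K,j}(v)$ be the number of edges of $K_1,\dots,K_j$ at $v$, divided by $Z$. The \emph{load} of $v$ is $y_K(v)=y_{K,h}(v)$, and $y_K(e)=\sum_{v\in e}y_K(v)$. The \emph{height} of an edge $e\in K_j$ is
\[
\hgt(e)=\sum_{v\in e}y_{K,j}(v).
\]
The stack is \emph{light} if $\hgt(e)\leq(1+2\eta)w(e)$ for all of its edges.
\end{definition}

We always have $\sum_vy_K(v)\leq r\val(K)$. In a light stack every load is at most $2W$, since the load of $v$ is at most the height of an edge in the last layer that touches $v$. All our stacks will have $\Ot(1)$ layers, and we assume this in the cost bounds below.

\paragraph{Procedure \texttt{extend}$(K,F)$.} The input is a stack $K$ of scale $Z$ and a multiset $F$ of candidate edges. Put $b=\eta Z/r$, so that $b\geq600\Lambda$. A candidate $e$ is \emph{active} if it has not been added to $K$ and $y_K(e)<w(e)$. Repeat the following round while there are active candidates.
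\begin{enumerate}
\item Let $A$ be the multiset of active candidates. Let $D$ be the least power of two that is at least its maximum degree.
\item If $D\leq b$, append $A$ to $K$ as a new layer. Otherwise append the set $A'$ of Lemma~\ref{lem:sample}.
\end{enumerate}

\begin{lemma}\label{lem:extend}
The procedure \texttt{extend} adds $\Ot(1)$ layers, using $\Ot(|K|+|F|)$ work and $\Ot(1)$ depth. Every added edge has height at most $(1+\eta)w(e)$. Every other candidate has $y_K(e)\geq w(e)$ at the end.
\end{lemma}
\begin{proof}
A new layer has maximum degree at most $b$. An edge in it was active, so its height is less than $w(e)+rb/Z=w(e)+\eta\leq(1+\eta)w(e)$. The last claim is the stopping condition.

It remains to count rounds. Loads only grow, so $A$ only shrinks. A round with $D\leq b$ is the last one. In any other round, a vertex of degree more than $D/2$ in $A$ gains load at least $b/(16Z)=\eta/(16r)$. After $\lceil16rW/\eta\rceil$ such rounds its load is at least $W$, and it has no active candidate. Hence each value of $D$ lasts for at most $\lceil16rW/\eta\rceil$ rounds, and $D$ takes $O(1+\log|F|)$ values.
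\end{proof}

\paragraph{Procedure \texttt{halve}$(K)$.} The input is a stack of scale $Z>Z_0$ with loads at most $2W$. For each vertex $v$ and each layer $K_j$ that touches $v$, form the set of edges of $K_1,\dots,K_j$ at $v$. Apply Theorem~\ref{thm:gg} to these sets. Return the larger of the two parts, with every edge in its old layer, as a stack $K'$ of scale $Z/2$.

\begin{lemma}\label{lem:halve}
The procedure \texttt{halve} takes $\Ot(|K|)$ work and $\Ot(1)$ depth. We have $\val(K')\geq\val(K)$, and for all $v$ and $j$,
\[
|y_{K',j}(v)-y_{K,j}(v)|\leq\beta(Z):=\sqrt{2\Lambda W/Z}.
\]
Moreover, the sum of $\beta(Z)$ over all powers of two $Z>Z_0$ is at most $\eta/r$.
\end{lemma}
\begin{proof}
There are at most $r|K|\leq N^2$ sets, of total size at most $rh|K|$, and each has at most $2WZ$ edges. A set of size $x$ keeps $(x\pm\sqrt{2\Lambda WZ})/2$ of its edges. Dividing by $Z/2$ gives the bound on the loads. The value does not drop because we keep the larger part. Finally, $\sum_{a\geq1}\beta(2^aZ_0)\leq4\sqrt{\Lambda W/Z_0}\leq\eta/r$.
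\end{proof}

\paragraph{Procedure \texttt{unwind}$(K)$.} The input is a light stack of scale $Z_0$. Start with $M=\emptyset$. For $j=h,h-1,\dots,1$, add to $M$ a maximal matching among the edges of $K_j$ that are disjoint from the current $M$.

\begin{lemma}\label{lem:unwind}
The procedure \texttt{unwind} takes $\Ot(|K|)$ work and $\Ot(1)$ depth, and $w(M)\geq\val(K)/(1+2\eta)$.
\end{lemma}
\begin{proof}
All degrees are at most $2WZ_0=\Ot(1)$, which gives the cost. Every edge of $K$ meets an edge of $M$ from the same or a later layer, possibly itself. An edge $e\in M$ from layer $j$ meets at most $Z_0\hgt(e)\leq Z_0(1+2\eta)w(e)$ edges of $K_1,\dots,K_j$. Summing over $M$ gives $|K|\leq Z_0(1+2\eta)w(M)$.
\end{proof}

\subsection{The update algorithm}
A \emph{job} is a pair $(i,\tau)$, where $i\in\{0,\dots,L\}$ is its level and $\tau$ is a multiple of $2^i$. Its result is a summary of one of three kinds:
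\begin{itemize}
\item an \emph{exact} summary, which lists all edges of $H_\tau$;
\item a stack; or
\item a \emph{final} summary, which is a pointer to a stored matching.
\end{itemize}
If $\tau\leq0$, the result is the empty exact summary. Otherwise the job has a \emph{parent} $(i+1,\tau')$, where $\tau'$ is the second largest multiple of $2^{i+1}$ that is at most $\tau$. Thus
\begin{equation}\label{eq:parent}
2\cdot2^i\leq\tau-\tau'\leq3\cdot2^i .
\end{equation}
Since $2^L\geq N$, any parent at level $L$ has $\tau'\leq0$, and we never need a higher level.

\paragraph{Procedure \texttt{summarize}$(i,\tau)$.} If the result of the parent is final, return the same pointer. Otherwise work on a copy of that result, as follows.
\begin{enumerate}
\item Remove the edges deleted by updates $\tau'+1,\dots,\tau$. Let $F$ be the set of edges of $H_\tau$ inserted by these updates.
\item If the summary is a stack $K$, call \texttt{extend}$(K,F)$. If it is exact, add $F$ to it. In the exact case, return it if $i>0$ and it has at most $S_i$ edges. Otherwise turn it into a stack $K$ with one layer and scale $2^LZ_0$.
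\item Call $K$ \emph{large} if $|K|>S_i$ or $i=0$. While $K$ is large and its scale exceeds $Z_0$, compute $K'=\texttt{halve}(K)$, call \texttt{extend}$(K',K\setminus K')$, and replace $K$ by $K'$.
\item If $K$ is not large, return it. Otherwise its scale is $Z_0$, and we \emph{finish}. Let $F'$ contain $\lfloor2WZ_0\rfloor+1$ new copies of each edge of $K$. Call \texttt{extend}$(K,F')$, store the matching \texttt{unwind}$(K)$, and return a pointer to it as a final summary.
\end{enumerate}

\paragraph{Processing a batch.} Suppose that the batch ends with update $T$. We record its updates and mark the deleted edges. Let $P=\Ot(1)$ be such that every job of level $i$ runs in $P$ steps on $2^i$ processors; Lemma~\ref{lem:job} provides such a $P$. List the $2^iP$ operations of a job in the order of their steps. A job $(i,\tau)$ with $1\leq i<L$ and $\tau>0$ is \emph{current} if
\[
T-4\cdot2^i<\tau\leq T .
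\]
For $i=L-1,\dots,1$ in turn, we advance every current job of level $i$ until it has performed its first $\min\{T-\tau,2^i\}\cdot P$ operations. Then we run the job $(0,T)$ in full. Its result is always final, and we return this pointer.

\section{Analysis of the algorithm}
We prove the following theorem.

\begin{theorem}\label{thm:main}
The algorithm is deterministic and has the following guarantees.
\begin{enumerate}
\item After a batch that ends with update $T$, its matching has weight at least $\OPT(H_T)/(r+\eps)$.
\item Every batch of $k$ updates takes $\Ot(k)$ work and $\Ot(1)$ depth.
\item Reporting all changes to the matching adds $\Ot(1)$ amortized work per update and $\Ot(1)$ depth per batch.
\end{enumerate}
\end{theorem}

Part 1 is proved in Section~\ref{sec:approx}, and parts 2 and 3 in Section~\ref{sec:work}.

\subsection{Approximation}\label{sec:approx}
Fix $T$, and let $(0,\tau_0),(1,\tau_1),\dots$ be the job $(0,T)$ and its ancestors. Read this chain from the top down. The results are at first exact. At some point a stack is created, and it is passed down and modified until some job $(j,\tau_j)$ finishes. We call the resulting sequence of stacks the \emph{history}, and denote its last stack, which is given to \texttt{unwind}, by $K^*$. The scale never increases in the history, so each scale is halved at most once.

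\begin{lemma}\label{lem:light}
Every stack in the history is light and has $\Ot(1)$ layers.
\end{lemma}
\begin{proof}
In the first stack, all heights are at most $rN/(2^LZ_0)\leq1$. An edge added later, including one that is added again after a halving, starts with height at most $(1+\eta)w(e)$. While an edge stays in the stack, only \texttt{halve} can increase its height. By induction all earlier stacks are light, so Lemma~\ref{lem:halve} applies to each halving. The total increase is therefore at most $r\cdot\eta/r\leq\eta w(e)$.

The history has at most $L$ calls to \texttt{extend} in Step 2, at most $L$ in Step 3, and one in Step 4. Each adds $\Ot(1)$ layers.
\end{proof}

\begin{lemma}\label{lem:size}
If the result of a job of level $i$ is not final, it has at most $S_i$ edges. If it is a stack, it has at least $S_i/4$ edges.
\end{lemma}
\begin{proof}
The upper bound is a condition for returning such a result. For the lower bound, note that $i>0$. If the job called \texttt{halve}, the last call kept at least half of more than $S_i$ edges. Otherwise the result of the parent was already a stack. By induction from the top and~\eqref{eq:parent}, at least $S_{i+1}/4-3\cdot2^i\geq S_i/4$ of its edges remain.
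\end{proof}

For a stack $K$ in the history, let $\lambda_K(v)$ be the total load that $v$ has lost, up to that point, when deleted edges were removed from a stack in Step 1. The algorithm does not compute this quantity.

\begin{lemma}\label{lem:loss}
Let $K$ be a stack in the history.
\begin{enumerate}
\item[(a)] For every earlier stack $K'$ and every vertex $v$, we have $y_K(v)+\lambda_K(v)\geq y_{K'}(v)-\eta/r$.
\item[(b)] $\sum_v\lambda_K(v)\leq r\eta\val(K)$.
\item[(c)] $(T-\tau_j)W\leq\eta\val(K^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Loads drop only through removals, which $\lambda_K$ accounts for, and through halvings, which Lemma~\ref{lem:halve} bounds.

(b) A job of level $i$ removes at most $3\cdot2^i$ edges from a stack with at least $S_{i+1}/4=C2^{i-1}$ edges. This is a fraction at most $6/C$ of its value. There are at most $L$ such steps, and no other operation lowers the value. Since $12L/C\leq\eta$, every earlier stack has value at most $2\val(K)$. The total value removed is then at most $L\cdot(6/C)\cdot2\val(K)\leq\eta\val(K)$. Each unit of value accounts for at most $r$ units of load.

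(c) If $j=0$, then $\tau_j=T$. Otherwise the job finished with more than $S_j$ edges at scale $Z_0$, so $\val(K^*)>C2^j/Z_0\geq4W2^j/\eta$. By~\eqref{eq:parent}, $T-\tau_j<3\cdot2^j$.
\end{proof}

Write $y^*$ and $\lambda^*$ for the vectors that belong to $K^*$.

\begin{lemma}\label{lem:dual}
Every edge $e$ of $H_{\tau_j}$ satisfies $\sum_{v\in e}\bigl(y^*(v)+\lambda^*(v)\bigr)\geq(1-\eta)w(e)$.
\end{lemma}
\begin{proof}
We claim that $y_K(e)\geq w(e)$ for some stack $K$ in the history. If $e$ is not in the stack when Step 4 begins, then some call to \texttt{extend} had it as a candidate and did not add it. If $e$ is in the stack, then Step 4 fails to add one of its copies, because a light stack of scale $Z_0$ has degrees at most $2WZ_0$. In both cases Lemma~\ref{lem:extend} gives the claim. Now sum Lemma~\ref{lem:loss}(a) over the endpoints of $e$, and use $w(e)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
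Sum Lemma~\ref{lem:dual} over an optimal matching of $H_{\tau_j}$. Its edges are disjoint, so
\[
(1-\eta)\OPT(H_{\tau_j})\leq\sum_v\bigl(y^*(v)+\lambda^*(v)\bigr)\leq r(1+\eta)\val(K^*).
\]
By Lemma~\ref{lem:unwind}, the stored matching has weight at least $\val(K^*)/(1+2\eta)$. Each later update adds at most $W$ to the optimum, and removes at most $W$ from the live part $M$ of the stored matching. Lemma~\ref{lem:loss}(c) now gives
\begin{equation}\label{eq:val}
w(M)\geq(1-3\eta)\val(K^*),\qquad\OPT(H_T)\leq r(1+4\eta)\val(K^*).
\end{equation}
The ratio is at most $r(1+4\eta)/(1-3\eta)\leq r(1+10\eta)=r+\eps$.
\end{proof}

\subsection{Depth and work}\label{sec:work}
\begin{lemma}\label{lem:job}
Given the result of its parent, a job of level $i$ takes $\Ot(2^i)$ work and $\Ot(1)$ depth. Hence it runs in $\Ot(1)$ steps on $2^i$ processors.
\end{lemma}
\begin{proof}
Copying a final pointer takes constant time. Otherwise the job reads at most $S_{i+1}$ edges and $3\cdot2^i$ updates, and Steps 1--3 involve no other edges. Step 4 multiplies their number by $\Ot(1)$. The job makes $O(L)$ calls to the three procedures, so Lemmas~\ref{lem:extend}--\ref{lem:unwind} and~\ref{lem:light} give the bounds. The last claim is Brent's principle~\cite{Jaja}.
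\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
We first check that the schedule is valid. Let $(i,\tau)$ be a current job or the job $(0,T)$, and let its parent have $\tau'>0$. By~\eqref{eq:parent}, $\tau'>T-7\cdot2^i>T-4\cdot2^{i+1}$, so the parent is current. Also $T-\tau'\geq2^{i+1}$, so the parent has been completed before we turn to level $i$. A job reads only the result of its parent and updates numbered at most $\tau$. These do not change while it is paused.

Now consider a batch of $k$ updates and a current job $(i,\tau)$. If $\tau\leq T-k$, the job was also current after the previous batch, and it advances by at most $kP$ operations. If $\tau>T-k$, it performs at most $(T-\tau)P<kP$ operations. In both cases these operations are consecutive and span at most $P$ parallel steps. (We separate the reads and the writes of each step, so a step can be paused at any point.) Each level has at most four current jobs. The batch therefore takes $O(LkP)=\Ot(k)$ work and $\Ot(1)$ depth.

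For part 3, we report a matched edge when it is deleted. When the returned pointer changes, we compare the old and new lists. Each $\tau_i$ is a nondecreasing function of $T$, so a job belongs to the chain for one interval of times. Its list is thus adopted at most once and abandoned at most once. We charge both comparisons to the work of that job.
\end{proof}

\subsection{Extensions}\label{sec:ext}
In this subsection, errors of order $\eta$ are absorbed by decreasing $\eta$ by a constant factor.

\begin{corollary}[Vertex cover]\label{cor:cover}
An $(r+\eps)$-approximate minimum vertex cover can be maintained within the bounds of Theorem~\ref{thm:main}, with $W=1$. In a simple graph, the same bounds suffice to maintain a matching $M$ that is maximal after the removal of at most $\eps|M|$ unmatched vertices.
\end{corollary}
\begin{proof}
Change \texttt{extend} so that a candidate not yet added is active if \emph{all} its endpoints have load below $1$. The count of rounds is unchanged. A round raises only loads that are below $1$, by at most $\eta/r$, and all halvings together add at most $\eta/r$. So every load is at most $1+\eta$. This bound replaces lightness, and Lemmas~\ref{lem:size} and~\ref{lem:loss} hold as before.

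With each stack $K$ we pass down the set $U$ of vertices that have had load at least $1$ at the end of some call to \texttt{extend}. By Lemma~\ref{lem:loss}(a) and (b),
\[
(1-\eta)|U|\leq r(1+\eta)\val(K),
\]
so storing $U$ does not affect the costs. As in Lemma~\ref{lem:dual}, the last set $U$ covers $H_{\tau_j}$. The output is $U$ together with the first endpoint of every edge inserted after update $\tau_j$. Membership can be tested by storing, for each vertex, its last insertion as a first endpoint. By Lemma~\ref{lem:loss}(c), the output has size at most $r(1+4\eta)\val(K^*)$. Giving each edge of $K^*$ the value $1/((1+\eta)Z_0)$ yields a fractional matching of $H_{\tau_j}$. Hence every cover of $H_T$ has size at least $(1-2\eta)\val(K^*)$, which proves the first claim.

For a simple graph, omit the copies in Step 4. Then $K^*$ is a simple graph of maximum degree at most $(1+\eta)Z_0$, and every edge of $H_{\tau_j}$ lies in $K^*$ or meets $U$. A graph of maximum degree $\Delta$ can be edge-colored deterministically with $\Delta+O(\sqrt{\Delta\log N})$ colors, with near-linear work and polylogarithmic depth~\cite{GG}. If the constant in $\Lambda$ is large enough, this gives at most $(1+2\eta)Z_0$ colors for $K^*$. By averaging, some color class covers at least
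\[
\frac{\sum_{v\in U}y^*(v)}{1+2\eta}\geq\frac{(1-\eta)|U|-2\eta\val(K^*)}{1+2\eta}=|U|-O(\eta)\val(K^*)
\]
vertices of $U$. Extend this class to a maximal matching of $K^*$, which has at least $\val(K^*)/3$ edges. An edge of $H_T$ with two unmatched endpoints must contain a vertex of $U$ missed by this matching, or an endpoint of an edge updated after $\tau_j$. There are $O(\eta)\val(K^*)=O(\eta)|M|$ such vertices.
\end{proof}

The next corollary is a parallel version of the gradual transformation of Solomon and Solomon~\cite{SS}.

\begin{corollary}[Worst-case reporting in graphs]
For $r=2$, part 3 of Theorem~\ref{thm:main} can be made to hold for every batch, without amortization.
\end{corollary}
\begin{proof}
We output the live edges of a second stored matching $\widehat M$, which follows the matching $M$ of Theorem~\ref{thm:main} in phases. A phase starts at the end of a batch. Let $\mu=\val(K^*)$ at that time, which is within a constant factor of the optimum by~\eqref{eq:val}. Put $\ell=\max\{1,\lfloor\eta\mu/W\rfloor\}$.

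During the next $\ell$ updates we run the following computation in the background, on the two matchings as they were when the phase started. Discard their deleted edges and decompose their symmetric difference into paths and cycles by list ranking. Along each path or cycle, drop every $\lceil W/\eta\rceil$-th edge of $M$. This loses weight $O(\eta\mu)$ and leaves components with $O(W/\eta)$ edges. Switch $\widehat M$ on every component where this increases its weight, treating each switch as one indivisible operation. The computation has $\Ot(\ell)$ work and $\Ot(1)$ depth, and the phase ends when it is complete.

If a batch has at least $\ell$ updates, we instead copy the new $M$ into $\widehat M$ and start a new phase. That batch pays for the copy. A phase that is not ended in this way has fewer than $2\ell$ updates, and then $\ell W\leq\eta\mu$.

Apart from the effect of deletions, $\widehat M$ never loses weight in a phase, and it ends the phase within $O(\eta\mu)$ of the weight that $M$ had at the start. It is therefore always a $(2+O(\eta))$-approximation.
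\end{proof}

The last corollary applies the standard separation of weight classes; see~\cite{GP}.

\begin{corollary}[Arbitrary weights]
For constant $r$ and $\eps$, an $(r+\eps)$-approximate maximum weight matching can be maintained with $\poly(\log(NW))$ worst-case work per update and depth per batch. The matched edge at a vertex is returned by a query in $\poly(\log(NW))$ time.
\end{corollary}
\begin{proof}
Let $k=\lceil1/\eta\rceil$ and $R=\lceil r/\eta\rceil$. The class of $e$ is $\lfloor\log_Rw(e)\rfloor$. For each shift $s\in\{0,\dots,k-1\}$, omit the classes congruent to $s$ modulo $k$. The remaining runs of consecutive classes form groups, each with weight ratio at most the constant $R^k$. Run Theorem~\ref{thm:main} on each group of each shift, and use the shift for which the values $\val(K^*)$ of the groups have the largest sum. Some shift retains a $1-\eta$ fraction of an optimal matching. So by~\eqref{eq:val}, the matchings of the chosen groups have total weight at least $(1-O(\eta))\OPT/r$.

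Keep an edge of these matchings unless it meets a matched edge of a heavier group. The kept edges form a matching, and a query can test this rule directly. A matched edge $f$ excludes at most $r$ edges of the $a$-th group below its own, each of weight at most $w(f)/R^a$. Their total weight over all $a\geq1$ is at most $2\eta w(f)$.
\end{proof}

\section{A lower bound for exact maximality}
This section concerns sequential algorithms that start from an empty hypergraph on $n$ vertices and report all changes to the matching after each update. We say that such an algorithm has \emph{update time $\theta$ and recourse $\rho$} if the following holds for every adaptive adversary and every $U\in[n,n^3]$, with probability at least $2/3$. During the first $U$ updates the matching is always maximal, the total time is at most $\theta U$, and the total number of changes is at most $\rho U$. By Markov's inequality, this covers expected amortized bounds up to constant factors.

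\begin{theorem}\label{thm:lower}
Let $\rho\geq1$ be a constant. Suppose that an algorithm for hypergraphs of rank $4$ has recourse $\rho$ and update time $O(n^{1/(100\rho^2)})$. Then a combinatorial reduction to this algorithm detects a $4$-clique in a $\nu$-vertex graph in time $O(\nu^{4-\delta})$, with probability at least $2/3$, for a constant $\delta>0$.
\end{theorem}

The idea is to build a tree of vertices, each of which can be left unmatched only if a clique query stored at it has a negative answer. If the algorithm keeps all of them matched, one deletion at the root forces changes throughout the tree. Otherwise it answers a query for us.

\subsection{The construction}
Let $\ell$ be the least integer with $2^\ell\geq4\rho$. Constants below may depend on $\ell$. For a large power of two $t$, set
\[
t_\ell=1,\qquad t_{\ell-1}=t,\qquad t_i=t_{i+1}^4\quad(0\leq i<\ell-1).
\]
By copying and padding the vertex set, we may assume that the input graph has four parts $X,Y,Z,Q$, each of size $\nu=t_0^2$, and that we seek a clique with one vertex in each part. For $i<\ell$, cut each part into blocks of size $t_i$. An \emph{$i$-task} is a choice of one block from each part. For each $i$, the graph has a $4$-clique if and only if one of the $(\nu/t_i)^4$ many $i$-tasks contains one.

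\paragraph{The tree.} The vertices of the hypergraph are the nodes of a rooted tree of depth $\ell$, together with a private partner for each leaf. A node $u$ at depth $i<\ell$ holds an $i$-task $(X',Y',Z',Q')$ and a \emph{query} $q\in Q'$. It has $3t_i^2$ children, one child $u_{ab}$ for each pair $ab$ in $X'\times Y'$, $Y'\times Z'$ or $X'\times Z'$. Children are indexed by positions within the blocks, so the tree does not depend on the tasks. There are $O(t_0^{8/3})$ vertices, and we pad their number to $n=t_0^3$.

\paragraph{The edges.} The \emph{link} of an internal node $u$ has the edge $\{u,u_{xy},u_{yz},u_{xz}\}$ for each triangle $xyz$ in $X'\times Y'\times Z'$. The link of a leaf is the single edge that joins it to its partner. A child $u_{ab}$ is \emph{off} if both $a$ and $b$ are adjacent to the query of $u$, and it is \emph{on} otherwise. The root is on. The hypergraph consists of the links of all nodes that are on.

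An edge in the link of an internal node is a \emph{witness} if its three children are off. This happens exactly when its triangle forms a $4$-clique with the query. If the edge is not a witness, some vertex of the triangle is not adjacent to the query, and so at least \emph{two} of its children are on.

\begin{lemma}\label{lem:cert}
If a node $u$ is on and is unmatched in a maximal matching, then $u$ is internal and no edge of its link that is present in the hypergraph is a witness.
\end{lemma}
\begin{proof}
An unmatched leaf that is on could be matched to its partner. A child of $u$ that is off lies only in edges of the link of $u$. All those edges contain $u$, so the child is unmatched. A witness could therefore be added to the matching.
\end{proof}

Call a matching \emph{full} if it covers every node that is on and contains no witness.

\begin{lemma}\label{lem:cascade}
Two full matchings that cover the root by different edges differ in at least $2^\ell$ edges.
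\end{lemma}
\begin{proof}
In a full matching, every node that is on is covered either by its own link or by the link of its parent. Call such a node \emph{flipped} if the two matchings differ in this respect.

Two pairs determine a triangle, so the two root edges share at most one child. Each of them has two children that are on. Hence each has such a child that the other lacks, and at least two nodes at depth $1$ are flipped.

Let $u$ be a flipped internal node. One matching uses an edge of the link of $u$, and this edge contains two children that are on. The other matching uses no edge of that link, so it covers these children by their own links. Thus $u$ has two flipped children. It follows that at least $2^\ell$ leaves are flipped, and the partner edge of each lies in exactly one of the matchings.
\end{proof}

\subsection{The reduction}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
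For each $i<\ell$, keep a queue of all $i$-tasks. It has at least $t_0^4>n$ entries. Give each internal node a task from the queue for its depth, start it on its first query, and insert the resulting edges. To \emph{advance} a node means to move it to its next query, or to a new task from the queue if its queries are exhausted, and to update the hypergraph accordingly.

If the matching ever contains a witness, we stop and report a clique. Otherwise we repeat the following.
\begin{enumerate}
\item If some node is on and unmatched, advance it.
\item Otherwise the matching is full, and we \emph{probe}. Delete the matched edge $e$ at the root, check whether some node is now on and unmatched, and insert $e$ again. If there was such a node, advance it. If not, call the probe \emph{fruitless}.
\end{enumerate}
We also stop when a node needs a new task and its queue is empty. In that case we solve by brute force all tasks currently held at its depth.

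\paragraph{Correctness.} By Lemma~\ref{lem:cert}, a node is advanced only if its query lies in no $4$-clique of its task. This remains true during a probe, because the missing edge $e$ is not a witness. When the queue for depth $i$ is empty, every $i$-task has either had all its queries ruled out or is solved by brute force.

\paragraph{Number of updates.} Loading and unloading an $i$-task takes $O(t_i^3)$ updates. Each of its $t_i$ queries switches at most $3t_i^2$ children on or off, and the link of a child has at most $t_{i+1}^3$ edges. Each advance is preceded by at most one probe that is not fruitless. Apart from fruitless probes, the number of updates is therefore
\[
\sum_{i<\ell}\Bigl(\frac{\nu}{t_i}\Bigr)^4\cdot O(t_i^3t_{i+1}^3)=O\Bigl(\nu^4\sum_{i<\ell}\frac{t_{i+1}^3}{t_i}\Bigr)=O(\nu^4/t).
\]
Choose $U=O(\nu^4/t)$ to be at least four times this bound. For large $t$, we have $n\leq U\leq n^3$. If the reduction made $U$ updates, it would complete at least $U/3$ fruitless probes. By Lemma~\ref{lem:cascade}, these would cause at least $2^\ell U/3>\rho U$ changes. So with probability at least $2/3$ the reduction stops within $U$ updates, and it gives the right answer.

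\paragraph{Time.} Tracking unmatched nodes and witnesses costs constant time per reported change or switched child. Computing the links and the states of the children costs $O(t_i^3)$ per $i$-task. Both costs total $O(U)$. The final brute force costs $O(nt_0^4)=O(\nu^4/t_0)$. Since $2^\ell<8\rho$, we have $t=n^{1/(3\cdot4^{\ell-1})}\geq n^{1/(48\rho^2)}$, so the update time is $O(\sqrt t)$. The total time is $O(\nu^4/\sqrt t)$, and $t$ is a fixed positive power of $\nu$.
\end{proof}

The restriction to combinatorial algorithms in Theorem~\ref{thm:introlower} is a real limitation of this argument, since fast matrix multiplication detects $4$-cliques in time $O(\nu^{4-\delta})$. The hyperclique hypothesis, which was the usual way to remove such a restriction, has recently been refuted~\cite{Fis,ALPPW,CIMY}.

\section{Conclusion and open problems}
Up to an additive $\eps$, the approximation guarantees of a maximal matching can be maintained in parallel without randomness, without an oblivious adversary, and without amortization. Exact maximality, under the combinatorial $4$-clique hypothesis, is harder against an adaptive adversary than against an oblivious one, even at rank $4$. We leave two questions.
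\begin{itemize}
\item[(1)] Can an exactly maximal matching in a graph be maintained deterministically with polylogarithmic work per update and polylogarithmic depth? Our costs are polynomial in $1/\eps$, so Corollary~\ref{cor:cover} does not give this. Theorem~\ref{thm:lower} does not rule it out.
\item[(2)] Can a deterministic parallel algorithm maintain a $(2+\eps)$-approximate matching with constant work per update? Our hierarchy handles every update at each of $\log N$ levels, so a different structure seems to be needed.
\end{itemize}

\end{document}
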